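# Asymptotically Minimax Regret for Finite-State Sources by Complexified Jeffreys Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract**—We determine, through the constant term, the minimax regret of every class of stationary irreducible finite-state sources that is defined by polynomial equations and inequalities. For a class of dimension $d$ the value is $(d/2)\log(n/2\pi)+\log V+o(1)$, where $V$ is the Fisher volume of the class. The minimax expected regret is asymptotically smaller by $d/2$. All strings and the whole parameter space are covered, with no assumption of identifiability, positivity or filter stability. In particular, this gives the stochastic complexity of hidden Markov models. The minimax regret is attained by a Bayes mixture in which the parameter is allowed to be complex. The same construction gives the minimax regret when an adversary supplies side information. There the Fisher information in the Jeffreys integral is replaced by that of the locally D-optimal design.

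**Index Terms**—universal coding, universal prediction, regret, redundancy, hidden Markov model, finite-state source, Bayes mixture, Jeffreys prior

## I. Introduction

We consider universal coding and sequential prediction of a string $x^n=x_1\ldots x_n$ relative to a family $\{p(\cdot|\theta):\theta\in K\}$. A strategy is a probability density $q$ on $\mathcal X^n$. Its regret is its code length minus that of the best member of the family in hindsight. Shtarkov [2] showed that the minimax regret is
$$
\bar r_n=\inf_q\sup_{x^n}\log\frac{\sup_{\theta\in K}p(x^n|\theta)}{q(x^n)}=\log S_n,\qquad S_n=\int\sup_{\theta\in K}p(x^n|\theta)\,\nu(dx^n).
$$
For regular $d$-dimensional families with Fisher information $J$, Rissanen [3] obtained
$$
\bar r_n=\frac d2\log\frac n{2\pi}+\log C_J(K)+o(1),\qquad C_J(K)=\int_K\sqrt{\det J(\theta)}\,d\theta. \tag{1}
$$
For regular i.i.d. families, the minimax expected regret $\bar R_n=\inf_q\sup_\theta D(p(\cdot|\theta)\|q)$ has the same form with $2\pi e$ in place of $2\pi$ [4].

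The constant in (1) is known over the whole parameter space for memoryless sources [5] and Markov chains [6], [7]. Tree models are treated in [8]. Takeuchi and Barron [1] consider general smooth families. They show that a Bayes mixture attains (1) once a little prior mass is placed on an enlarged family. Their proof uses Laplace approximation. It requires the maximum likelihood estimate to lie in a compact set on which $J$ is nonsingular, and it requires control of the empirical Fisher information uniformly over strings. They remove the restriction on strings for i.i.d. mixtures with fixed components.

These conditions fail for the class of hidden Markov sources. The parameter is not identifiable, $J$ degenerates inside the parameter space, and the filter need not forget its initial state at the boundary. Coding the hidden states gives the upper bound $\frac12(\text{number of parameters})\log n+O(1)$ [9]. When the number of states grows, the expected regret has been determined up to constant factors in a wide range [10]. As far as we know, the constant term has remained open even for two states and two letters.

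Our main result, Theorem 4, settles this for every semialgebraic class of stationary irreducible finite-state sources. It states that
$$
\bar r_n=\frac d2\log\frac n{2\pi}+\log V+o(1),\qquad \bar R_n=\frac d2\log\frac n{2\pi e}+\log V+o(1). \tag{2}
$$
Here $d$ and $V$ are the dimension and the Fisher volume of the set of *processes*. The number of parameters may be larger than $d$.

The upper bound comes from continuing the likelihood to complex parameters. At a real point, the likelihood is at most a weighted average of its modulus over nearby complex points. That average is a Bayes mixture, and the inequality holds for every string. It remains only to compute the total mass of the mixture, and for that it suffices to understand the family at almost every parameter. Boundaries and singularities need no separate treatment.

The method also applies when an adversary chooses a context before each symbol, as in online logistic regression. For this game, the leading term [11] and an exact description by contextual Shtarkov sums [12] are known. Second-order terms have been obtained for designs fixed in advance (see [13] and its references). Theorem 5 gives the constant term for adaptively chosen contexts.

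Several ingredients are borrowed. The enlargement of the family is due to [1]. Our averaging inequality is the standard local estimate for weighted Bergman kernels [14]. Domination by mixtures over complex amplitudes occurs in quantum information [15]. Holomorphic extension and resolution of singularities are central to singular learning theory [16]. The lower bound on regret is a version of Rissanen's volume argument [17]. Under positivity conditions, the Fisher information rate of a hidden Markov model is classical [18].

Section II fixes notation and Section III presents the averaging inequality. Sections IV and V give general lower and upper bounds (Theorems 1–3). Section VI treats finite-state sources (Theorem 4) and side information (Theorem 5).

## II. Preliminaries

Let $\nu$ be a $\sigma$-finite measure on $\mathcal X$. Logarithms are natural. The set $K\subset\mathbb R^d$ is compact, and $K^r$ is the set of real points at distance at most $r$ from it. Put
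$$\Omega=\{\zeta\in\mathbb C^d:\operatorname{dist}(\zeta,K)<\delta\},$$
where $\delta>0$ may be decreased when convenient. We write $\zeta=\theta+it$ with $\theta,t$ real.

A family is called *analytic* if $p(x^n|\zeta)$ is measurable in $x^n$, holomorphic in $\zeta\in\Omega$, and a probability density when $\zeta$ is real. Its *enlarged family* is
$$
\bar p(x^n|\zeta)=\frac{|p(x^n|\zeta)|}{Z_n(\zeta)},\qquad Z_n(\zeta)=\int|p(x^n|\zeta)|\,\nu(dx^n).
$$
If $p$ is i.i.d., so is $\bar p$. The following lemma, applied to square roots of densities, controls $Z_n$.

**Lemma 1.** *Let $\psi$ be a bounded holomorphic map from $\Omega$ to the complexification of a real Hilbert space. Suppose $\psi(\theta)$ is a real unit vector for real $\theta$. Then, after $\delta$ is decreased,*
$$
\|\psi(\theta+it)\|^2=1+2\|t^\top\nabla\psi(\theta)\|^2+O(|t|^4).
$$
*The implied constant depends only on the domains and on $\sup\|\psi\|$.*

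*Proof:* The bilinear square of $\psi$ is holomorphic and equals $1$ at real points, hence everywhere. Its real part gives $\|\operatorname{Re}\psi\|^2-\|\operatorname{Im}\psi\|^2=1$, so $\|\psi\|^2=1+2\|\operatorname{Im}\psi\|^2$. The Taylor coefficients at $\theta$ are real, so Cauchy's estimates give $\operatorname{Im}\psi(\theta+it)=t^\top\nabla\psi(\theta)+O(|t|^3)$. ∎

## III. The Key to the Worst Case Bound

Let $\Phi_R=\Pr\{\chi^2_{2d}\le R^2\}$.

**Lemma 2.** *Let $A$ be a real positive definite matrix. Let $f$ be holomorphic near the ellipsoid $\mathcal E=\{h+it:h^\top Ah+t^\top At\le R^2\}$. Then*
$$
|f(0)|\le\frac{\det A}{(2\pi)^d\,\Phi_R}\int_{\mathcal E}|f(h+it)|\,e^{-t^\top At}\,dh\,dt. \tag{3}
$$

*Proof:* Let $h,t$ be independent $N(0,A^{-1})$ vectors, and condition $z=h+it$ on $\mathcal E$. This event has probability $\Phi_R$. The conditional law of $z$ is invariant under multiplication by complex numbers of modulus one. Hence every holomorphic $g$ satisfies $g(0)=E\,g(z)$.

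Take $g(z)=f(z)e^{z^\top Az/2}$ and pass to absolute values. The factor $|e^{z^\top Az/2}|=e^{(h^\top Ah-t^\top At)/2}$ combines with the normal density to give (3). ∎

We shall apply (3) to $f(z)=p(x^n|\theta+z)$, with $A$ close to $nJ(\theta)$.

The following comparison with [1] is explanatory and is not used in the proofs. If $\hat J$ is the empirical Fisher information, then to second order in $t$,
$$
\log|p(x^n|\theta+it)|\approx\log p(x^n|\theta)+\tfrac n2\,t^\top\hat J(\theta,x^n)\,t.
$$
An imaginary displacement therefore acts as a rank-one case of the exponential tilting in [1]. In Laplace's method, integration over $\theta$ contributes $(\det\hat J)^{-1/2}$. This factor spoils the ordinary Jeffreys mixture when $\hat J$ exceeds $J$. Integration over $t$ now contributes $(\det(2J-\hat J))^{-1/2}$, and by concavity of $\log\det$ the product is at least $(\det J)^{-1}$. Lemma 2 is an exact form of this compensation.

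## IV. Lower Bounds

Analyticity is not needed in this section.

**Theorem 1.** *Let $C\subset K$ be measurable. Suppose that estimators $T_n$ satisfy $\sqrt n(T_n-\theta)\Rightarrow N(0,\Sigma_\theta)$ under $p(\cdot|\theta)$, for almost every $\theta\in C$. Then*
$$
\liminf_n\,(2\pi/n)^{d/2}S_n\ge\int_C(\det\Sigma_\theta)^{-1/2}d\theta, \tag{4}
$$
*where the integrand is $+\infty$ if $\Sigma_\theta$ is singular.*

*Suppose also that $C$ is compact and of positive measure, that $\Sigma_\theta$ is continuous and positive definite on $C$, and that $\sup_{\theta\in C}E_\theta|T_n-\theta|^4=O(n^{-2})$. Then*
$$
\liminf_n\Bigl(\bar R_n-\frac d2\log\frac n{2\pi e}\Bigr)\ge\log\int_C(\det\Sigma_\theta)^{-1/2}d\theta. \tag{5}
$$

*Proof:* Let $U_r$ be the open ball of radius $r$ about $0$. Interchange the integrals over $\theta$ and $x^n$, and bound the density by its maximum over $K$. This gives
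$$
\int_CP_\theta\{\sqrt n(T_n-\theta)\in U_r\}\,d\theta\le n^{-d/2}\operatorname{vol}(U_r)\,S_n.
$$
Divide by $\operatorname{vol}(U_r)$. Fatou's lemma, applied as $n\to\infty$ and then as $r\to0$, gives (4).

For (5), extend $\Sigma$ continuously to $\mathbb R^d$ with $\Sigma$ and $\Sigma^{-1}$ bounded. Give $\theta$ the prior density $w\propto(\det\Sigma_\theta)^{-1/2}1_C$. Let $g(\cdot|X^n)$ be the density of $N(T_n,\Sigma_{T_n}/n)$. Then
$$
\bar R_n\ge I(\theta;X^n)\ge E\log\frac{g(\theta|X^n)}{w(\theta)}.
$$
The moment bound gives uniform integrability, so
$$E\log g=\frac d2\log\frac n{2\pi}-\frac12E\log\det\Sigma_\theta-\frac d2+o(1).$$
Subtracting $E\log w$ gives (5). ∎

## V. Upper Bounds

Let the family be analytic. We use two assumptions.

**Assumption 1.** There is a constant $c$ such that $Z_n(\theta+it)\le c\,e^{cn|t|^2}$ on $\Omega$ for all $n$.

**Assumption 2.** There is a bounded measurable function $J$ on $K$, with positive semidefinite matrix values, such that for almost every $\theta\in K$ and all $t\in\mathbb R^d$,
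$$
\limsup_nZ_n(\theta+it/\sqrt n)\le e^{t^\top J(\theta)t/2}.
$$

Under Assumption 1, $\int p(x^n|\zeta)\nu(dx^n)$ is holomorphic and hence equals $1$. Thus $Z_n\ge1$, and the enlarged family is well defined.

*Remark:* Suppose that each symbol, together with any hidden variable drawn at the same step, has conditional density $\psi^2$. If $\psi$ satisfies Lemma 1 uniformly over times and histories, then Assumption 1 holds. To see this, integrate out the steps from last to first. Each step contributes at most $1+O(|t|^2)$. No mixing condition is involved.

**Definition 1** (Complexified Jeffreys mixture). Let $A$ be a continuous function on $\mathbb R^d$ with positive definite matrix values, and let $\rho>0$. On the set where $\theta\in K^{\rho/\sqrt n}$ and $|t|\le\rho/\sqrt n$, put
$$
W_n(d\zeta)=\Bigl(\frac n{2\pi}\Bigr)^d\det A(\theta)\,e^{-nt^\top A(\theta)t}\,d\theta\,dt.
$$
Let $m_n$ be the Bayes mixture of $\bar p(\cdot|\zeta)$ under the prior proportional to $Z_n(\zeta)W_n(d\zeta)$. Equivalently,
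$$
m_n(x^n)=\frac{\int|p(x^n|\zeta)|\,W_n(d\zeta)}{\int Z_n(\zeta)\,W_n(d\zeta)}.
$$

For a regular family, $A=J$ and large $\rho$, this is approximately the Jeffreys prior on $\theta$ together with a $N(0,(nJ)^{-1})$ prior on $t$.

**Theorem 2.** *Under Assumptions 1 and 2, one can choose $A=A_n$ and $\rho=\rho_n$ so that*
$$
\limsup_n\Bigl(\frac{2\pi}n\Bigr)^{d/2}\sup_{x^n\in\mathcal X^n}\frac{\sup_{\theta\in K}p(x^n|\theta)}{m_n(x^n)}\le C_J(K).
$$

*Proof:* Fix $R>0$, $\epsilon>0$ and a continuous $A\ge\epsilon I$. Put $\rho=R/\sqrt\epsilon$. For $\theta_0\in K$, apply Lemma 2 to $p(x^n|\theta_0+z)$ with the matrix $nA(\theta_0)$. On the ellipsoid we have $|z|\le\rho/\sqrt n$. By uniform continuity, replacing $A(\theta_0)$ by $A(\theta_0+h)$ changes the weight in (3) by a factor $1+o(1)$. Therefore
$$
\sup_{\theta_0\in K}p(x^n|\theta_0)\le\frac{1+o(1)}{\Phi_R}\int|p(x^n|\zeta)|\,W_n(d\zeta)=\frac{1+o(1)}{\Phi_R}\,m_n(x^n)\int Z_n\,dW_n,
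$$
where $o(1)$ does not depend on $x^n$.

To evaluate the last integral, rescale $t$ by $\sqrt n$. By Assumption 1 the integrand is then bounded, on a bounded domain. Since $K$ is compact, $K^{\rho/\sqrt n}$ decreases to $K$. Assumption 2 and the reverse Fatou lemma give
$$
\limsup_n\,n^{-d/2}\!\int Z_n\,dW_n\le\frac1{(2\pi)^d}\int_K\det A(\theta)\int_{|t|\le\rho}e^{-t^\top(A(\theta)-J(\theta)/2)t}\,dt\,d\theta.
$$
Take $A$ to be $\epsilon I$ plus a mollification of $J1_K$. As the mollifier shrinks, $A\to J+\epsilon I$ boundedly and almost everywhere on $K$. The right side then converges to a limit not exceeding
$$
(2\pi)^{-d/2}\int_K\frac{\det(J+\epsilon I)}{\sqrt{\det(J+2\epsilon I)}}\,d\theta\le(2\pi)^{-d/2}\int_K\sqrt{\det(J+\epsilon I)}\,d\theta.
$$
Taking $\epsilon$ small and $R$ large, we obtain for each $j$ a pair $(A,\rho)$ for which the upper limit in the theorem is at most $C_J(K)+1/j$. Finally, let $j$ increase slowly enough with $n$. ∎

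Assumption 2 follows from local asymptotic normality (LAN). Recall that LAN holds at $\theta$ with matrix $J$ if there are $\eta_n\Rightarrow N(0,J)$ such that, under $p(\cdot|\theta)$ and for each $h$,
$$
\log\frac{p(X^n|\theta+h/\sqrt n)}{p(X^n|\theta)}=h^\top\eta_n-\tfrac12h^\top Jh+o_P(1).
$$

**Lemma 3.** *Under Assumption 1, LAN at $\theta\in K$ implies $Z_n(\theta+it/\sqrt n)\to e^{t^\top Jt/2}$ for every $t$.*

The proof is in Appendix A.

**Theorem 3.** *Suppose that Assumption 1 holds and that LAN holds at almost every $\theta\in K$. Suppose that some estimator satisfies $\sqrt n(T_n-\theta)\Rightarrow N(0,J(\theta)^{-1})$ at almost every point where $J$ is nonsingular. If $C_J(K)>0$, then (1) holds, and complexified Jeffreys mixtures attain it.*

*Proof:* Lemma 3 shows that $J$ is measurable and, with Assumption 1, that it is bounded. Hence Assumption 2 holds. Apply Theorem 2, and apply Theorem 1 with $C=\{\det J>0\}$. ∎

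*Remark:* Analyticity is stronger than the differentiability assumed in [1], so Theorem 3 does not contain the results of that paper. In exchange, $K$ is an arbitrary compact set, $J$ may be singular or discontinuous, and the statistical hypotheses are needed only almost everywhere.

## VI. Regret Bounds for Special Cases

### A. Definition of Finite-State Classes

Let $\mathcal X$ have $l$ letters. A *realization* with $k$ states is a tuple $\omega=(\pi,(M_x)_{x\in\mathcal X})$. The $M_x$ are nonnegative $k\times k$ matrices whose sum $M$ is stochastic, and $\pi$ is a probability vector with $\pi M=\pi$. From state $Y_{\tau-1}=i$, the source emits $X_\tau=x$ and moves to $Y_\tau=j$ with probability $M_x(i,j)$. The state $Y_0$ has law $\pi$. The states are not observed, and
$$
p(x^n|\omega)=\pi M_{x_1}\cdots M_{x_n}\mathbf 1.
$$
The realization is *irreducible* if $M$ is irreducible. Zero entries and periodicity are allowed.

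**Definition 2.** A *finite-state class* is the set $\mathcal S$ of processes generated by a semialgebraic set $\mathcal W$ of irreducible realizations. Here semialgebraic means a finite union of sets given by finitely many polynomial equations and inequalities.

Apply Hilbert's basis theorem to the polynomials $p(x^n|\omega)-p(x^n|\omega')$. It shows that, for all large $L$, the vector $\mu(\omega)=(p(x^L|\omega))_{x^L}$ determines the process. The *dimension* $d$ of $\mathcal S$ is the dimension of the semialgebraic set $\mu(\mathcal W)$.

Let $V_n$ be the $d$-dimensional Hausdorff measure of
$$\bigl\{(2\sqrt{p(x^n)})_{x^n}:p\in\mathcal S\bigr\}\subset\mathbb R^{\mathcal X^n}.$$
This is the Fisher volume of the class at length $n$, with each distribution counted once.

### B. Lower and Upper Bounds for Finite-State Classes

**Theorem 4.** *Let $\mathcal S$ be a finite-state class of dimension $d\ge1$. Then $V=\lim_nn^{-d/2}V_n$ exists, $0<V<\infty$, and*
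$$
\bar r_n=\frac d2\log\frac n{2\pi}+\log V+o(1),\qquad\bar R_n=\frac d2\log\frac n{2\pi e}+\log V+o(1).
$$
*The first value is attained by complexified Jeffreys mixtures, uniformly over all strings.*

*Remark:* Neither minimax value changes when limits of members of $\mathcal S$ are added. Thus reducible sources on the boundary of the class are covered as well.

The proof uses three lemmas. The first gives coordinates in which square roots of probabilities are analytic up to the boundary.

**Lemma 4.** *There are sets $O\subset K_0\subset K\subset\mathbb R^d$, where $K$ is compact, $K_0$ is dense in $K$, $O$ is open and nonempty, and $K\setminus O$ is null. There is also a map $\omega(\zeta)$ on a complex neighborhood $\Omega$ of $K$ with the following properties.*

1. *Each entry of $\omega$ is the square of a bounded holomorphic function that is real at real points. For real $\theta$, $\omega(\theta)$ is a realization.*
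2. *We have $\omega(K_0)\subset\mathcal W$, and the induced map from $K_0$ to $\mathcal S$ is a bijection.*
3. *On $O$, the map $\mu\circ\omega$ is an immersion. Near each point of $O$, each entry of $\omega$ is either positive or identically zero.*

The proof is in Appendix B. From now on we write $p(x^n|\theta)$ for $p(x^n|\omega(\theta))$. By continuity, suprema over $\mathcal S$ are suprema over $K$.

For $\theta\in O$, define two scores and their covariances by
$$
s_m=\nabla\log p(X^m|\theta),\qquad s_m^+=\nabla\log p(X^m,Y_m|Y_0,\theta),
$$
$$
I_m=E_\theta\,s_ms_m^\top,\qquad I_m^+=E_\theta\,s_m^+s_m^{+\top}.
$$
Revealing an intermediate state can only increase information, and the scores of consecutive blocks are orthogonal. Hence $I^+_{m+m'}\le I^+_m+I^+_{m'}$. By Fekete's lemma,
$$
J(\theta)=\lim_mI_m^+(\theta)/m
$$
exists, and $J\le I_m^+/m$ for every $m$. In particular $\det J=\inf_m\det(I_m^+/m)$ is upper semicontinuous.

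By Lemma 4(1), both $I_1^+$ and the Fisher information of $Y_0$ are bounded on $O$. So $J$, $I_m^+/m$ and $I_m/m$ are bounded, uniformly in $m$.

The next lemma says that the two revealed states carry negligible information. It takes the place of filter stability.

**Lemma 5.** *As $m\to\infty$, $m^{-1}E_\theta|s_m-s_m^+|^2\to0$ in $L^1_{\rm loc}(O)$.*

The proof is in Appendix C.

Call $m$ *admissible* if $m\equiv1\pmod{k!}$. Such an $m$ is coprime to the period of $M$, so $M^m$ is irreducible. We take $L$ to be admissible.

**Lemma 6.** *Let $m$ be admissible. Let $f$ be a vector-valued function of a block $(Y_0,X^m,Y_m)$, and let $\hat f$ be its average over the first $r$ consecutive blocks. For $\theta\in O$,*
$$
\sqrt r(\hat f-E_\theta f)\Rightarrow N(0,\Gamma_\theta),\qquad\Gamma_\theta=\operatorname{Cov}_\theta\bigl(f+g(Y_m)-g(Y_0)\bigr).
$$
*Here $g$ and $\Gamma_\theta$ are continuous in $\theta$, and*
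$$\max_i|g(i)|\le c_\theta\max_i\bigl|E_\theta[f|Y_0=i]-E_\theta f\bigr|,$$
*with $c_\theta$ independent of $m$. Moreover $E_\theta|\hat f-E_\theta f|^4=O(r^{-2}\max|f|^4)$, locally uniformly in $\theta$.*

*Proof:* Let $g$ be the solution, with $\pi g=0$, of
$$(I-M^m)g=E_\theta[f|Y_0=\cdot\,]-E_\theta f.$$
The values of $f-E_\theta f+g(Y_m)-g(Y_0)$ on consecutive blocks are bounded, stationary, ergodic martingale differences. The martingale central limit theorem and Burkholder's inequality give the limit law and the moment bound.

By the Perron–Frobenius theorem, $M^m$ converges along admissible $m$ to a matrix for which the eigenvalue $1$ is simple. Hence the inverses of $I-M^m$ on $\{\pi g=0\}$ are bounded uniformly in $m$. ∎

*Proof of Theorem 4:*

*Step 1: the volume.* Let $n\ge L$. The map $\theta\mapsto(2\sqrt{p(x^n|\theta)})_{x^n}$ is injective on $K_0$. It is locally Lipschitz, since each coordinate is the Euclidean norm of an analytic vector. On $O$ it is smooth, with Gram matrix $I_n$. The area formula gives $V_n=\int_O\sqrt{\det I_n}\,d\theta$. By Lemma 5, $I_n/n\to J$ in measure, and bounded convergence gives
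$$
n^{-d/2}V_n\to V=C_J(K)<\infty.
$$

*Step 2: the upper bound on regret.* Apply Lemma 1 to the vector of square roots of $\pi$, and to the vector of square roots of the probabilities out of each state. Summing absolute values over paths gives $Z_n(\theta+it)\le(1+c|t|^2)^{n+1}$. This is Assumption 1.

For Assumption 2, fix $\theta\in O$, $t\in\mathbb R^d$ and an admissible $m$. Put $\zeta=\theta+it/\sqrt n$. Let $\Lambda$ be the ratio of the values at $\zeta$ and at $\theta$ of the probability of $(X^n,Y_0,Y_m,Y_{2m},\ldots)$. For large $n$, outcomes of probability zero at $\theta$ also have value zero at $\zeta$, by Lemma 4(3). The triangle inequality gives $Z_n(\zeta)\le E_\theta|\Lambda|$.

The ratio $\Lambda$ has one factor for each complete block. The two remaining factors, for $Y_0$ and the incomplete block, tend to $1$ uniformly. In the logarithm of a block factor, the first-order term is purely imaginary. So the modulus of that factor is $\exp(f/n+O(n^{-3/2}))$, where
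$$
f=-\tfrac12t^\top\nabla^2\log p(X^m,Y_m|Y_0,\theta)\,t,\qquad E_\theta f=\tfrac12t^\top I_m^+t.
$$
By Lemma 6 and bounded convergence, $\limsup_nZ_n(\zeta)\le\exp(t^\top I_m^+t/2m)$. Letting $m\to\infty$ gives Assumption 2. Theorem 2 now yields mixtures with
$$\sup_{x^n}\frac{\sup_\theta p(x^n|\theta)}{m_n(x^n)}\le\Bigl(\frac n{2\pi}\Bigr)^{d/2}(V+o(1)).$$

*Step 3: local estimators.* Let $m$ be admissible and let $f:\mathcal X^m\to\mathbb R^d$. Suppose that $\phi(\theta)=E_\theta f$ has nonsingular Jacobian $\dot\phi$ at $\theta_0\in O$. Choose a closed ball $U\subset O$ about $\theta_0$ on which $\phi$ is a bi-Lipschitz diffeomorphism. Estimate $\theta$ by minimizing $|\phi-\hat f|$ over $U$, using $\lfloor n/m\rfloor$ blocks.

By Lemma 6 and the delta method, this estimator is asymptotically normal in the interior of $U$, with continuous covariance
$$
\Sigma_\theta=m\,\dot\phi^{-1}\Gamma_\theta\,\dot\phi^{-\top}.
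$$
The fourth moment of its error is $O(n^{-2})$, uniformly on $U$.

Since $\mu\circ\omega$ is an immersion, we may take $f$ to consist of the indicators of $d$ suitable words of length $L$. Then (4) gives $\liminf_nn^{-d/2}S_n>0$. With Step 2, this proves $V>0$.

By Lemma 5, there is a sequence of admissible $m$ along which $E_{\theta_0}|s_m-s_m^+|^2=o(m)$ for almost every $\theta_0\in O$. Fix such a point with $\det J(\theta_0)>0$, and let $f$ be the score $s_m$ evaluated at $\theta_0$. Then
$$\dot\phi(\theta_0)=I_m(\theta_0)=mJ(\theta_0)+o(m).$$
Since $E_{\theta_0}[s_m^+|Y_0]=0$ and $\pi>0$, we have $E_{\theta_0}[f|Y_0]=o(\sqrt m)$. Lemma 6 gives $g=o(\sqrt m)$, and so $\Gamma_{\theta_0}=mJ(\theta_0)+o(m)$. Therefore $\Sigma_{\theta_0}\to J(\theta_0)^{-1}$ along the sequence.

Given $\epsilon>0$, take $m$ large. Since $\det J$ is upper semicontinuous, there is a neighborhood of $\theta_0$ on which $\Sigma_\theta$ is positive definite and
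$$
(\det\Sigma_\theta)^{-1}\ge(1-\epsilon)\det J(\theta). \tag{6}
$$

*Step 4: the lower bounds.* Countably many of these neighborhoods cover almost all of $\{\det J>0\}$. By inner regularity, there are disjoint compact sets $C_1,\ldots,C_N$, each inside one neighborhood, whose union $C$ satisfies $\int_C\sqrt{\det J}\ge V-\epsilon$.

The compact sets $\mu(\omega(C_j))$ are disjoint. Select the one nearest to the empirical distribution of the $L$-blocks, and use the corresponding local estimator. By Lemma 6, the selection is wrong with probability $O(n^{-2})$, uniformly on $C$. The combined estimator is bounded, so it satisfies all the hypotheses of Theorem 1. Apply (4), (5) and (6), and let $\epsilon\to0$. This gives both lower bounds.

The remaining upper bound, on $\bar R_n$, is proved in Appendix D. ∎

### C. Examples

**Example 1** (Hidden Markov models). Let $M_x(i,j)=P(i,j)Q(j,x)$, where $P$ and $Q$ are positive stochastic matrices and $l\ge2$. Every stationary hidden Markov process with $k$ states is a limit of these. Outside a proper algebraic subset, the process determines $(P,Q)$ up to the $k!$ relabelings of the states [19, Theorem 6]. Hence $d=k(k+l-2)$, and over the entire class
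$$
\bar r_n=\frac{k(k+l-2)}2\log\frac n{2\pi}+\log\Bigl(\frac1{k!}\int\sqrt{\det J(P,Q)}\,dP\,dQ\Bigr)+o(1).
$$
Here $J$ is the Fisher information rate of the observed process, and the integral is finite and positive.

**Example 2** (All $k$-state sources). Let all entries of the $M_x$ be positive, with $l\ge2$. There are $lk^2-k$ free parameters. A generic realization is minimal as a linear representation, because the cyclic source that repeats $0^{k-1}1$ is minimal. Two minimal representations of one process are conjugate by a unique invertible matrix fixing $\mathbf 1$ [20, Ch. 2]. The generic fibers thus have dimension $k^2-k$, and (2) holds with $d=(l-1)k^2$.

Tree sources, hidden Markov models with tied parameters or a prescribed irreducible transition graph, and i.i.d. latent class models are also finite-state classes.

### D. Lower and Upper Bounds with Side Information

Consider the following game. In round $\tau$, an adversary reveals a context $u_\tau$ from a set $\mathcal U$. The predictor then announces a density, and the adversary reveals $x_\tau$. Regret is measured against $\sup_{\theta\in K}\prod_\tau p(x_\tau|u_\tau,\theta)$. In this subsection $\bar r_n$ denotes the minimax regret of this game.

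**Assumption 3.** We have $p(x|u,\zeta)=\psi(x|u,\zeta)^2$, where $\psi$ is holomorphic on $\Omega$ and positive at real points, and $\sup_{u,\zeta}\int|\psi|^2d\nu<\infty$. After a null set is removed from $K$, any two distinct parameters give different distributions for some context.

Let $J(\theta,u)$ be the Fisher information under context $u$. Let $\mathcal J(\theta)$ be the closed convex hull of $\{J(\theta,u):u\in\mathcal U\}$, and put
$$
D(\theta)=\max_{G\in\mathcal J(\theta)}\det G.
$$
This is the value of the D-optimal design problem at $\theta$ [21]. By Cauchy's estimates, $J(\theta,u)$ is bounded and Lipschitz in $\theta$ near $K$, uniformly in $u$. In particular $D$ is continuous.

**Theorem 5.** *Under Assumption 3, if $\int_K\sqrt D\,d\theta>0$, then*
$$
\bar r_n=\frac d2\log\frac n{2\pi}+\log\int_K\sqrt{D(\theta)}\,d\theta+o(1).
$$
*The value is attained by Bayes mixtures of $\prod_\tau\bar p(x_\tau|u_\tau,\zeta)$, where $\bar p\propto|\psi|^2$, under priors that do not depend on the contexts.*

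*Proof:* For the upper bound, fix $\epsilon,R>0$ and put $\rho=R/\sqrt\epsilon$. Let $B(\theta)$ maximize the determinant over $\mathcal J(\theta)+\epsilon I$. The maximizer is unique by strict concavity of $\log\det$, and is therefore continuous.

Given $u^n$ and $\theta_0\in K$, put
$$
\bar J=\frac1n\sum_\tau J(\theta_0,u_\tau),\qquad A=\tfrac12\bigl(B(\theta_0)+\bar J+\epsilon I\bigr).
$$
By convexity, $A\in\mathcal J(\theta_0)+\epsilon I$. Hence $A\ge\epsilon I$ and $\det A\le\det B(\theta_0)$.

Apply Lemma 2 at $\theta_0$ with the matrix $nA$. On its ellipsoid, Lemma 1 gives
$$
|p(x^n|u^n,\zeta)|\le\bar p(x^n|u^n,\zeta)\exp\bigl(\tfrac n2t^\top\bar Jt+o(1)\bigr),
$$
uniformly in $\theta_0$, $u^n$ and $x^n$. In the product with $e^{-nt^\top At}$, the matrix $\bar J$ cancels. Consequently
$$
\sup_{\theta_0\in K}p(x^n|u^n,\theta_0)\le\frac{1+o(1)}{\Phi_R}\Bigl(\frac n{2\pi}\Bigr)^d\int\bar p(x^n|u^n,\zeta)\det B(\theta)\,e^{-nt^\top B(\theta)t/2}\,d\theta\,dt,
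$$
where the integral is over $\theta\in K^{\rho/\sqrt n}$ and $|t|\le\rho/\sqrt n$.

The mixing measure does not depend on $u^n$, so the normalized mixture is a sequential strategy. Including the factor $(n/2\pi)^d$, its total mass is at most
$$(n/2\pi)^{d/2}\Bigl(\int_K\sqrt{\det B}\,d\theta+o(1)\Bigr).$$
Let $\epsilon\to0$ and $R\to\infty$ slowly with $n$.

For the lower bound, fix $\epsilon>0$ and a point $\theta_0$ with $D(\theta_0)>0$. Choose a block of contexts $u_1,\ldots,u_m$, with repetitions allowed, such that
$$\det\Bigl(\frac1m\sum_iJ(\theta_0,u_i)\Bigr)>(1-\epsilon)D(\theta_0).$$
Let $f$ be a bounded function close in $L^2$ to the score of this block at $\theta_0$. When the block is repeated, the observed blocks are i.i.d. The estimator of Step 3 above is then asymptotically normal near $\theta_0$. If $f$ is close enough to the score, $(\det\Sigma_\theta)^{-1}>(1-\epsilon)D(\theta)$ holds in a neighborhood of $\theta_0$.

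As in Step 4, choose disjoint compact sets $C_j$ inside such neighborhoods that carry all but $\epsilon$ of $\int_K\sqrt D$. Choose them to avoid the null set of Assumption 3. By compactness, there are finitely many pairs of a context and an event whose probabilities map the $C_j$ to disjoint compact sets.

The adversary spends the first $\lfloor\sqrt n\rfloor$ rounds cycling through these contexts, and so identifies $j$ with probability tending to one. It then repeats the block attached to $C_j$. Under this rule each context is a function of the past symbols. The model becomes a family of densities on $\mathcal X^n$, and every strategy becomes a density. Hence $\bar r_n\ge\log S_n$ for this family. Apply (4) and let $\epsilon\to0$. ∎

**Example 3** (Logistic regression). Let $x\in\{-1,1\}$ and $p(x|u,\theta)=(1+e^{-xu^\top\theta})^{-1}$. Let $\mathcal U$ be bounded and span $\mathbb R^d$, and let $K$ have positive measure. Theorem 5 applies with $J(\theta,u)=uu^\top/(4\cosh^2(u^\top\theta/2))$.

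*Remark:* We have not obtained a rate for the $o(1)$ terms in Theorems 3–5, and we make no claim about the cost of computing the mixtures. Theorem 4 concerns stationary sources. Other initial conditions can change the constant.

## Appendix A: Local Asymptotic Normality (Lemma 3)

Put $\eta_n'=\eta_n1\{|\eta_n|\le c_n\}$. Let $c_n\to\infty$ so slowly that $\sup_nE_\theta e^{j|\eta_n'|}<\infty$ for every $j$. For $z\in\mathbb C^d$ and large $n$, define
$$
F_n(z)=p(\cdot|\theta+z/\sqrt n)-p(\cdot|\theta)\,e^{z^\top\eta_n'-z^\top Jz/2}.
$$
By Assumption 1, $\|F_n(z)\|_1$ is bounded in $n$, locally uniformly in $z$.

Let $z$ be real. The exponential factor is uniformly integrable, has mean tending to $1$, and differs from the likelihood ratio by $o_P(1)$. So the negative part of $F_n(z)$ has integral tending to zero. Since also $\int F_n(z)\to0$, we obtain $\|F_n(z)\|_1\to0$.

Now fix $t$, and choose functions $g_n$ with $|g_n|\le1$ and $\int g_nF_n(it)=\|F_n(it)\|_1$. The holomorphic functions $z\mapsto\int g_nF_n(z)$ are locally bounded and tend to zero on $\mathbb R^d$. By Montel's theorem and the identity theorem, they tend to zero everywhere. Thus $\|F_n(it)\|_1\to0$. At $z=it$, the second term of $F_n$ has $L^1$ norm $e^{t^\top Jt/2}$, which proves the claim. ∎

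## Appendix B: Parametrization of a Finite-State Class (Lemma 4)

We use the following facts. The first two hold both for semialgebraic sets and for globally subanalytic sets [22].

- A definable map has a definable section over its image, and definable bijections preserve dimension.
- Taking the closure preserves dimension, and the boundary of a definable subset of $\mathbb R^d$ has dimension less than $d$.
- A closed subanalytic set of dimension $d$ is the image of a $d$-dimensional real analytic manifold under a proper real analytic map. This is Hironaka's uniformization theorem [23, Theorem 0.1].

Choose a semialgebraic $\mathcal W_0\subset\mathcal W$ that $\mu$ maps bijectively onto $\mu(\mathcal W)$. Let $H$ be the set of entrywise nonnegative square roots of members of $\mathcal W_0$. Its closure $\bar H$ is compact and of dimension $d$. Hence $\bar H$ is the image of a compact $d$-dimensional analytic manifold. (Any component of smaller dimension can be multiplied by a torus.)

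Cover this manifold by finitely many closed cubes inside coordinate charts. Place the cubes disjointly in $\mathbb R^d$, and call their union $Q$. We obtain an analytic map $a$ from a neighborhood of $Q$ into $\bar H$, with $a(Q)=\bar H$. It extends to a bounded holomorphic map on a complex neighborhood of $Q$. Let $\omega$ be the entrywise square of $a$. This gives property (1).

The restriction of $a$ to $Q$ is globally subanalytic. So there is a definable $K_0\subset Q$ that $a$ maps bijectively onto $H$. This gives property (2). Put $K=\bar K_0$. Since $\dim K_0=d$, the interior $K_0^\circ$ is nonempty, and $K\setminus K_0^\circ$ is null.

On each component of $K_0^\circ$, the analytic map $\mu\circ\omega$ is injective. By the rank theorem its rank equals $d$ somewhere, and hence outside a relatively closed null set. Remove these null sets. On each component, remove also the zeros of those entries of $\omega$ that do not vanish identically there. The remaining open set $O$ has property (3). ∎

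## Appendix C: Information Carried by the End States (Lemma 5)

Let $P_\theta(\gamma)$ be the probability of a complete path $\gamma=(Y_0,X_1,Y_1,\ldots,X_m,Y_m)$. On $O$, the set of possible paths is locally constant. Put
$$
\sigma=\nabla\log P_\theta(\gamma),\qquad\ell_m=\log p(Y_0,Y_m|X^m,\theta).
$$
Since $s_m^+-s_m=\nabla\ell_m-\nabla\log\pi(Y_0)$, it suffices to show that $m^{-1}E_\theta|\nabla\ell_m|^2\to0$ in $L^1_{\rm loc}(O)$.

We have $\nabla\ell_m=E_\theta[\sigma|X^m,Y_0,Y_m]-E_\theta[\sigma|X^m]$, which is an orthogonal projection of $\sigma$. Therefore
$$E_\theta|\nabla\ell_m|^2=E_\theta[\nabla\ell_m\cdot\sigma]=\sum_\gamma\nabla\ell_m\cdot\nabla P_\theta.$$
Let $\chi\ge0$ be smooth with compact support in $O$, and let $\Delta$ be the Laplacian in $\theta$. Integration by parts gives
$$
\int\chi\,E_\theta|\nabla\ell_m|^2d\theta=-\int\chi\sum_\gamma\ell_m\,\Delta P_\theta\,d\theta-\int\nabla\chi\cdot E_\theta[\ell_m\sigma]\,d\theta. \tag{7}
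$$

Write $\|\cdot\|$ for the norm of $L^2(P_\theta)$. The pair $(Y_0,Y_m)$ takes at most $k^2$ values, so $P_\theta\{-\ell_m>v\}\le k^2e^{-v}$. Thus $\|\ell_m\|$ is bounded. On the support of $\chi$, the score $\sigma$ is a sum of $m+1$ uniformly bounded martingale differences with bounded derivatives. By Burkholder's inequality,
$$
\|\sigma\|=O(\sqrt m),\qquad\|\Delta P_\theta/P_\theta\|=\bigl\||\sigma|^2+\operatorname{div}\sigma\bigr\|=O(m).
$$
So the last term of (7) is $O(\sqrt m)$, and $m^{-1}\sum_\gamma\ell_m\Delta P_\theta$ is uniformly bounded. By dominated convergence, it remains to show that this last quantity tends to zero at each fixed $\theta$.

Extend the stationary process to negative times, and put
$$
\alpha_m=\log p(Y_0|X_1^m,\theta),\qquad\beta_m=\log p(Y_0|Y_{-m},X_{-m+1}^0,\theta).
$$
Then $\ell_m$ is the sum of $\alpha_m$ and the shift of $\beta_m$ by $m$ steps.

The sequence $\alpha_m$ converges almost surely, by martingale convergence. By the Markov property, the conditioning in $\beta_m$ can be replaced by the $\sigma$-field generated by $\{Y_\tau:\tau\le-m\}$ and $\{X_\tau:\tau\le0\}$. These $\sigma$-fields decrease, so $\beta_m$ converges almost surely by reverse martingale convergence. Both sequences have uniform exponential tails, as above. Hence both converge in $L^2$.

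Given $\epsilon>0$, we can therefore choose $r$ such that $\|\ell_m-g\|\le\epsilon$ for all $m\ge r$, where $g$ is the sum of $\alpha_r$ and the shift of $\beta_r$ by $m$ steps. These two terms depend only on the first $r$ steps and the last $r$ steps, respectively. Regard $g$ as a function of the path, frozen at the given $\theta$. Then
$$
\sum_\gamma g\,\Delta P_\theta=\Delta_{\theta'}\bigl(E_{\theta'}g\bigr)\big|_{\theta'=\theta}.
$$
This does not depend on $m$, because every $P_{\theta'}$ is stationary. By the Cauchy–Schwarz inequality, replacing $g$ by $\ell_m$ changes the sum by $O(\epsilon m)$. Since $\epsilon$ is arbitrary, the claim follows. ∎

## Appendix D: Upper Bound on the Expected Regret

Fix a small $\epsilon>0$. Let $C\subset O$ be a finite union of closed cubes, so large that the compact set $K'=K\setminus C^\circ$ has $C_J(K')\le\epsilon^2$. Let $m_n'$ be the mixture of Theorem 2 for $K'$.

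Choose a compact $C'\subset O$ containing $C$ in its interior. For admissible $m$ and $\kappa>0$, put $J_m=I_m^+/m$ and $B=J_m+\kappa I$. Take $m$ large and $\kappa$ small, so that $\int_{C'}\sqrt{\det B}\le V+\epsilon$. Let $m_n''$ be the ordinary Bayes mixture with prior $w\propto\sqrt{\det B}\,1_{C'}$. We use the strategy
$$q=\epsilon m_n'+(1-\epsilon)m_n''.$$

For $\theta\in K'$, the expected regret of $q$ is at most $\frac d2\log\frac n{2\pi}+\log(\epsilon+o(1))$. This is below the asserted value when $\epsilon$ is small.

For $\theta\in C$, we bound $D(p(\cdot|\theta)\|m_n'')$. This divergence does not decrease if we round $n$ up to a multiple of $m$ and reveal $Y_0,Y_m,\ldots,Y_n$. The log likelihood of the revealed data is a sum of $n/m+1$ smooth terms. So its increment from $\theta$ to $\theta+h/\sqrt n$ is
$$
h^\top\eta_n-\tfrac12h^\top\hat J_nh+O(|h|^3/\sqrt n)\qquad\text{for }|h|=O(\log n),
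$$
where $\eta_n$ is the normalized score and $\hat J_n$ is the empirical Fisher information. All estimates here are uniform over $\theta\in C$, and the remainder is uniform over the data. Orthogonality of the block scores and Lemma 6 give
$$
E_\theta\eta_n\eta_n^\top\to J_m,\qquad E_\theta|\eta_n|^4=O(1),\qquad E_\theta|\hat J_n-J_m|^2\to0.
$$

Let $h=B^{-1}\eta_n1\{|\eta_n|\le\log n\}+\xi$. Here $\xi$ is an independent $N(0,B^{-1})$ vector conditioned on $|\xi|\le\log n$, and $B=B(\theta)$. Let $g$ be the density of $h$ given the data. Writing $p$ and $m_n''$ for the probabilities of the revealed data, Jensen's inequality gives
$$
\log\frac{m_n''}{p(\cdot|\theta)}\ge\int g(h)\log\frac{p(\cdot|\theta+h/\sqrt n)\,w(\theta+h/\sqrt n)}{p(\cdot|\theta)\,n^{d/2}g(h)}\,dh.
$$
Take expectations. The likelihood ratio contributes $\frac12\operatorname{tr}(G-G^2)+o(1)$, where $G=B^{-1}J_m$. This trace is nonnegative, because the eigenvalues of $G$ lie in $[0,1]$. The entropy of $g$ is $\frac d2\log(2\pi e)-\frac12\log\det B+o(1)$. Hence, uniformly on $C$,
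$$
D(p(\cdot|\theta)\|m_n'')\le\frac d2\log\frac n{2\pi e}+\log(V+\epsilon)+o(1).
$$
Passing from $m_n''$ to $q$ costs at most $-\log(1-\epsilon)$. Letting $\epsilon\to0$ gives the upper bound on $\bar R_n$ in Theorem 4. ∎
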